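# On the Necessity of ω-Regular Comparators in Quantitative Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Comparator automata provide one algorithm for many cost models. If the relation $f(A)>f(B)$ between weight sequences is ω-regular, then quantitative games with incomplete information are decidable for the aggregate function $f$. This leaves open whether a stronger method could handle more cost models.

We prove that no such method exists for a broad axiomatic class. Let $f$ be continuous and stationary, and let its range be a nontrivial interval. Then its games are EXPTIME-complete if its comparator is ω-regular, and undecidable otherwise. When games may also carry temporal goals, decidability is equivalent to ω-regularity for every safety or co-safety comparison language that is invariant under delay. The proofs use no arithmetic property of $f$. They turn non-regularity itself into *timers*, which simulate a two-counter machine.

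## 1 Introduction

Quantitative analysis measures an execution by applying an *aggregate function* to its sequence of weights. Algorithms and impossibility results have mostly been developed for one aggregate function at a time.

*Comparator automata*, introduced by Bansal, Chaudhuri and Vardi [1, 2], remove this dependence on the algorithmic side. A comparator reads two weight sequences synchronously and determines which has the larger aggregate. If it is a Büchi automaton, a generic algorithm solves quantitative games with incomplete information. Bansal's thesis asks where the boundary of such a general theory lies [1, §1.2].

*Is ω-regularity a limitation of the comparator method, or is it the boundary of decidability?*

We answer this question for the cost models that satisfy two axioms from Koopmans' theory of utility over time [10]. *Continuity* says that the distant future matters little. *Stationarity* says that a common first weight does not affect a comparison. These axioms admit discounted-sum with any real discount factor, weight-dependent discounting, and nonlinear discounting.

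Our contributions are as follows.

1. **A dichotomy.** For every continuous, stationary aggregate function whose range is an interval, games with incomplete information are decidable *if and only if* the comparator is ω-regular (Theorem 5.5). The games are exactly those of [1, 2].
2. **Temporal goals.** For games that combine a comparison with temporal goals, the equivalence holds under weaker hypotheses (Theorem 6.2). The proof also gives undecidability for the prefix-average pushdown comparator of [1].
3. **A criterion.** For the functions in item 1, overlapping value ranges without exact coincidences already force undecidability (Theorem 7.1).

The closest earlier results concern logic and language classes. Zetzsche, Kuske and Lohrey [15] showed that any non-regular language generates the arithmetical hierarchy under Boolean operations and rational transductions. Bojańczyk, Kelmendi, Stefański and Zetzsche [3] showed that monadic second-order logic becomes undecidable on adding any non-ω-regular language with a neutral letter. We take from this work the idea of computing with Myhill–Nerode classes. Those results allow nested quantification, and they allow a word to be paused by erasing letters. A play of a quantitative game makes a single comparison, and its weight sequence cannot be paused.

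Letting an adversary secretly select one check is a standard technique, used for mean-payoff games by Degorre et al. [8]. Boker and Hefetz [5] proved undecidability for automata with several discount factors. Kozachinskiy [11] studied continuous payoffs under complete information. Bouyer, Randour and Vandenhove [6] characterized ω-regularity through the memory needed on infinite arenas.

**Organization.** Section 2 fixes notation. Section 3 simulates counter machines by timers, and Section 4 compiles the simulation into a quantitative game. Sections 5 and 6 prove the dichotomies. Section 7 studies concrete aggregate functions.

## 2 Background

### Aggregate functions and comparators

Fix a finite set $\Sigma$ of integer weights and an aggregate function $f:\Sigma^\omega\to\mathbb R$. Let $\Gamma=\Sigma\times\Sigma$. We identify a word over $\Gamma$ with a pair of weight sequences of equal length. The *mirror* of $c=(u,v)$ is $\tilde c=(v,u)$, and languages are mirrored word by word.

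The *comparison language* of $f$ is
$$W=\{(A,B)\in\Gamma^\omega : f(A)>f(B)\}.$$
The comparator of $f$ is *ω-regular* if $W$ is. In that case the languages for $<,\le,\ge,=,\ne$ are ω-regular too. A language is *co-safety* if it is open in the product topology, and *safety* if it is closed.

**Definition 2.1.** The function $f$ is *stationary* if
$$f(A)>f(B)\iff f(aA)>f(aB)\qquad\text{for all }A,B\in\Sigma^\omega \tag{1}$$
holds for every weight $a$. It is *delay-invariant* if (1) holds for some weight $a$. We then call $o=(a,a)$ a *delay letter*. A *Koopmans function* is a continuous, stationary aggregate function. It is *gapless* if its range is an interval.

For example, let $\varphi_a$, for $a\in\Sigma$, be strictly increasing contractions of a compact interval $I$. The equations $f(aA)=\varphi_a(f(A))$ define a Koopmans function, which is gapless if the sets $\varphi_a(I)$ cover $I$. Discounted-sum with factor $d>1$ is the case $\varphi_a(x)=a+x/d$. Over $\Sigma=\{-\mu,\dots,\mu\}$ it is gapless as soon as $2\mu+1\ge d$.

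### Quantitative games with incomplete information

An *$f$-game* has finite sets of states and actions, an initial state, and a complete transition relation. Each state has an observation and a weight in $\Gamma$. At each step player $P_0$ chooses an action and player $P_1$ chooses a successor state. A strategy of $P_0$ depends only on the observations so far. She wins a play if its weight sequence belongs to $W$.

The problem is to decide whether $P_0$ has a strategy that wins every play. The game is the input and $f$ is fixed.

In an *$f$-game with temporal goals*, the winning condition is a given Boolean combination of membership in $W$ and ω-regular properties of the state sequence.

We use the following published results.

- If $W$ is ω-regular, then $f$-games are solvable in exponential time [1, §3.2.3; 2].
- Games with incomplete information and ω-regular winning conditions are decidable [7]. They are EXPTIME-hard already for reachability conditions [13].

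### Two-counter machines

A two-counter machine has finitely many states, including an initial and a halting state. Each transition requires of each counter $j\in\{1,2\}$ either that it is zero or that it is positive. It then adds $\delta_j\in\{-1,0,1\}$ to that counter, never decrementing zero. It is undecidable whether the halting state is reachable from the initial state with both counters zero [12].

## 3 Computing with timers

### Key ideas

A non-regular language has pairs of words that can be distinguished, but only by long suffixes. We regard such a pair as a timer, which expires at the earliest moment a common suffix could distinguish the two words. The words must grow at every step, but the expiry time is fixed once the pair is written. A counter can therefore be stored as the difference of two expiry times.

Player $P_0$ proves an upper bound on an expiry time by supplying a distinguishing suffix. She proves a lower bound by surviving any suffix that $P_1$ supplies.

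### 3.1 Protocols

Let $\Delta$ be a finite alphabet. A *type* is a language $T\subseteq\Delta^*$ together with a nonempty prefix-closed language $D(T)\supseteq T$.

**Definition 3.1 (Protocol).** A *protocol* is a finite-state game with complete information. In each round $P_0$ chooses a move, and $P_1$ chooses one of its successor positions. Play stops at a *final* position.

The protocol has finitely many *channels*, each with a type. The position records which channels are open. All are closed at initial and final positions. The move of $P_0$ determines an operation on every channel:

- A closed channel stays closed, or is *opened* with a letter of $\Delta$ as its content.
- An open channel has a letter *appended* to its content, or is *checked*, or is *dropped*. Checking and dropping close the channel.

Player $P_0$ wins a play if it reaches a final position and, for each channel of type $T$, every checked content is in $T$ and every dropped content is in $D(T)$.

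Contents are not stored in the positions. They matter only to the winning condition.

### 3.2 Timer systems

Consider two *certificate types* $C_1,C_2$ and two *guard types* $G_1,G_2$, with
$$C_1\cap G_1=C_2\cap G_2=\emptyset .$$
A *timer* is a pair $(x_1,x_2)$ of nonempty words over $\Delta$ of equal length. A word $z$

- *exhausts* the timer if $x_1z\notin G_1$ and $x_2z\notin G_2$;
- *certifies* the timer if $x_1z\in C_1$ and $x_2z\in C_2$.

Every certifying word is exhausting. The *life* of a timer is the length of a shortest exhausting word, or $\infty$ if there is none. The timer is *exact* if some certifying word has length equal to its life.

**Definition 3.2 (Timer system).** The four types form a *timer system* if, for every $n\ge1$, there are exact timers of life $n$ of every sufficiently large length.

### 3.3 Construction

Fix a timer system and a two-counter machine $M$. We construct a protocol $\Pi_M$. Rounds are numbered from 1, and *time $t$* is the end of round $t$. The choices of $P_1$ for round $t+1$ are recorded in the position he selects at time $t$.

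**Writing and running a timer.** A timer occupies four channels, one of each type. Player $P_0$ first writes a pair $(x_1,x_2)$, one letter of each word per round. The word $x_i$ goes to the channels of types $C_i$ and $G_i$.

Once written, the timer *runs*. In each round, a letter chosen by $P_1$ is appended to both guard channels, and a letter chosen by $P_0$ is appended to both certificate channels.

During writing or running, $P_0$ may *refuse* a letter destined for a guard channel. That channel is then dropped, or not opened, and this timer does not use it again. *Retiring* a timer drops its remaining guard channels.

If the writing of a timer $\tau$ ends at time $t$, its *expiry time* is
$$E(\tau)=t+\operatorname{life}(\tau).$$

**Calls.** At any time, $P_1$ may *call* a timer that is fully written and not retired. In the next round $P_0$ must check one of its open guard channels and drop all other open channels. The play then ends. If the timer has no open guard channel, the play enters a non-final sink instead.

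**Stages.** The protocol proceeds in stages $0,1,2,\dots$. In stage $i$, player $P_0$ writes three timers $\tau_i^0,\tau_i^1,\tau_i^2$ simultaneously, and she decides when the stage ends. Let $t_i$ be its end time. The timers of stage $i-1$ run throughout stage $i$. Those of stage $i-2$ are retired in its first round, and all their channels are dropped.

The position stores a state of $M$, initially the initial state. At the start of each stage $i\ge1$, player $P_0$ names a transition leaving this state, and the stored state is updated. If there is no such transition, the play enters the non-final sink.

**Claims.** For $\delta\in\{-1,0,1\}$, the *claim* $(\tau,\tau',\delta)$ asserts that $E(\tau)$ is finite and $E(\tau)\le E(\tau')+\delta$. An equality stands for the two corresponding claims.

Stage 0 claims $E(\tau_0^j)=E(\tau_0^0)$ for $j=1,2$. Stage $i\ge1$ makes the following claims about the named transition, where $\delta_0=0$:

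- $E(\tau_i^j)=E(\tau_{i-1}^j)+\delta_j$ for $j=0,1,2$;
- $E(\tau_{i-1}^0)=E(\tau_{i-1}^j)$, if counter $j$ is required to be zero;
- $E(\tau_{i-1}^0)\le E(\tau_{i-1}^j)-1$, if counter $j$ is required to be positive.

**Challenges.** At time $t_i$, player $P_1$ may *challenge* one claim $(\tau,\tau',\delta)$ of stage $i$. The next round retires every timer except $\tau'$. It drops every open channel except the certificate channels of $\tau$ and the guard channels of $\tau'$, which keep running.

From that round on, $P_0$ chooses a round $r$ in which to check both certificate channels of $\tau$, and a round $s$ in which to retire $\tau'$. The rules enforce
$$r\le s+\delta+1. \tag{2}$$
Calls on $\tau'$ remain possible up to time $s-1$. The play ends when both events have occurred.

If $P_1$ neither calls nor challenges at time $t_i$, the next stage begins, unless the stored state is halting. In that case all open channels are dropped and the play ends.

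Channels can be reused every three stages, and enforcing (2) requires counting at most two rounds. Hence $\Pi_M$ is finite and computable from $M$.

### 3.4 Correctness

**Lemma 3.3.** *If $P_0$ wins $\Pi_M$, then $M$ halts.*

*Proof.* Fix a winning strategy. Let $P_1$ feed each timer of finite life a shortest exhausting word, followed by arbitrary letters. Consider the play in which he never calls or challenges. It ends, so it consists of stages $0,\dots,N$ whose transitions lead to the halting state.

Let $(\tau,\tau',\delta)$ be a claim made in this play. Consider the play in which $P_1$ behaves in the same way but challenges this claim. It is also won by $P_0$, so the rounds $r$ and $s$ exist.

The checks in round $r$ succeed. Thus the letters supplied by $P_0$ to $\tau$ up to time $r-1$ certify it, and $E(\tau)\le r-1$.

Suppose that $E(\tau')\le s-1$. At time $E(\tau')$, the timer $\tau'$ is written, is not retired, and has been fed an exhausting word. By calling it at that time, $P_1$ would win. Therefore $s\le E(\tau')$, and (2) gives
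$$E(\tau)\le r-1\le s+\delta\le E(\tau')+\delta.$$

So all claims are true. Every timer is the first component of some claim, so all expiry times are finite. Put $n_i^j=E(\tau_i^j)-E(\tau_i^0)$. The claims say that these numbers start at zero and obey the tests and updates of the named transitions. They form a halting computation. ∎

**Lemma 3.4.** *If $M$ halts, then $P_0$ wins $\Pi_M$.*

*Proof.* Take a halting computation with counter values $(n_i^1,n_i^2)$ for $0\le i\le N$, and put $n_i^0=0$.

Choose the stage lengths $\ell_N,\dots,\ell_0$ in this order. By Definition 3.2, we can choose $\ell_i$ so large that there are exact timers $\tau_i^j$ of length $\ell_i$ with lives
$$\ell_{i+1}+\dots+\ell_N+1+n_i^j\qquad(j=0,1,2).$$
Player $P_0$ names the transitions of the computation and writes these timers. Then
$$E(\tau_i^j)=t_N+1+n_i^j,$$
so all claims are true and all timers expire after time $t_N$.

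She feeds each timer a certifying word whose length is its life. She refuses a letter on a guard channel of type $G$ exactly when it would take the content outside $D(G)$. If $(\tau,\tau',\delta)$ is challenged, she chooses $r=E(\tau)+1$ and $s=E(\tau')$. Both rounds are still in the future, and (2) holds because the claim is true.

Every drop is permitted. Guard contents stay in their drop languages by construction, and certificate contents are prefixes of words in $C_1$ or $C_2$. The checks in round $r$ succeed because the whole certifying word has been supplied.

Finally, suppose a timer $(x_1,x_2)$ is called. The call occurs at a time at most $t_N$, or at a time at most $s-1$ during a challenge. In either case the timer has not expired, so the word $z$ supplied by $P_1$ does not exhaust it. Hence $x_iz\in G_i$ for some $i$. All prefixes of $x_iz$ lie in $D(G_i)$, so this guard channel is still open, and $P_0$ checks it.

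Thus every play ends and is won by $P_0$. ∎

Together, the two lemmas give the following.

**Theorem 3.5.** *For every timer system, the halting problem reduces to deciding whether $P_0$ wins a protocol over its four types.*

## 4 From protocols to quantitative games

A protocol has many channels, whereas a play of an $f$-game has one weight sequence. We let $P_1$ secretly choose one use of one channel, whose content becomes the weight sequence. The delay letter fills the time before that channel opens.

### Construction

Let $o$ be a delay letter and let $\Delta=\Gamma^K$ for some $K\ge1$. Each channel $h$ is declared *plain* or *mirrored*. Accordingly, put $e_h(c)=c$ or $e_h(c)=\tilde c$.

The main states of the game are triples $(q,h,w)$. Here $q$ is a protocol position, $h$ is a channel or $\mathsf{none}$, and $w$ is a word over $\Gamma$ of length between 1 and $K$. The weight of the state is the first letter of $w$, and its observation is $(q,|w|)$. The initial state is $(q_0,\mathsf{none},o)$, where $q_0$ is the initial position.

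The game also has *exits* $\mathsf{End}$, $\mathsf{Check}_h$ and $\mathsf{Drop}_h$. These are disjoint subgames that cannot be left and whose states are fully observable.

If $|w|>1$, the only transition deletes the first letter of $w$. If $|w|=1$ and $q$ is final, the game enters $\mathsf{End}$. Otherwise the action of $P_0$ selects a move at $q$, with unavailable actions read as a fixed available move. Player $P_1$ selects a successor position $q'$, and the next state is as follows.

- If $h=\mathsf{none}$, he may go to $(q',\mathsf{none},o^K)$. If the move opens a channel $h'$ with letter $b$, he may instead go to $(q',h',e_{h'}(b))$.
- If $h$ is a channel and the move appends $b$ to it, the next state is $(q',h,e_h(b))$.
- If $h$ is a channel and the move checks or drops it, the game enters $\mathsf{Check}_h$ or $\mathsf{Drop}_h$, respectively.

The winning condition will depend only on the weight sequence and on which exit is entered.

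**Lemma 4.1.** *Suppose the exits and the winning condition satisfy the following for all $n\geq 1$.*

1. *A play that keeps $h=\mathsf{none}$ forever without entering an exit is lost by $P_0$. After the weights $o^n$, she wins from $\mathsf{End}$.*
2. *Let $h$ have type $T$. After the weights $o^ne_h(c)$, she can win from $\mathsf{Check}_h$ iff $c\in T$, and from $\mathsf{Drop}_h$ iff $c\in D(T)$.*

*Then $P_0$ wins the game iff she wins the protocol.*

*Proof.* Before an exit, the observations reveal exactly the sequence of protocol positions. So the strategies of $P_0$ in this part of the game correspond to her protocol strategies. A play follows a protocol play and selects at most one opening of a channel. If channel $h$ is selected and is closed with content $c$, the weights before the exit are $o^ne_h(c)$ for some $n$. On entering the exit, $P_0$ learns $h$, and she can reconstruct $c$ and $n$ from the history.

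Under a winning protocol strategy, every protocol play ends and closes every channel correctly. Hence every play of the game enters an exit from which $P_0$ can win.

Conversely, suppose the protocol strategy loses some play. If that play is infinite, $P_1$ follows it and selects no channel. Otherwise some check or drop is incorrect, and he selects the corresponding opening. In both cases the game has a play that $P_0$ loses. ∎

## 5 The dichotomy for Koopmans functions

In this section $f$ is a non-constant Koopmans function.

### 5.1 Live, dead and won words

A word $c\in\Gamma^*$ is *live* if some infinite extension of it belongs to $W$, and *dead* otherwise. It is *won* if every infinite extension belongs to $W$. We write $\mathsf{Live}$ and $\mathsf{Won}$ for these languages.

The language $\mathsf{Live}$ is prefix-closed, and the mirror of a won word is dead. By continuity, every sequence in $W$ has a won prefix. In particular, every live word has a won extension.

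**Lemma 5.1.** *There are weights $a^+$ and $a^-$ such that $(a^+)^\omega$ maximizes $f$ and $(a^-)^\omega$ minimizes $f$. Put*
$$\top=(a^+,a^-),\qquad \bot=(a^-,a^+),\qquad o=(a^-,a^-).$$
*For every $c\in\Gamma^*$:*

1. *$c$ is live iff $c\top^\omega\in W$, and $c$ is won iff $c\bot^\omega\in W$.*
2. *If $\tilde c$ is dead, then $co$ is won. In particular, $c$ and $\tilde c$ are not both dead.*

*Proof.* By compactness, the maximum of $f$ is attained. Suppose $aA$ attains it. Then $f(aA)\ge f(aB)$ for all $B$, so by stationarity $A$ attains it too. From $f(aA)=f(A)$ we get $f(a^{n+1}A)=f(a^nA)$ for all $n$. By continuity, $a^\omega$ attains the maximum. The minimum is treated in the same way, and item 1 follows by stationarity.

The same argument shows that no sequence beginning with $a^-$ attains the maximum, since $f$ is not constant. Now let $c=(u,v)$ with $\tilde c$ dead. For all $A$ and $B$,
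$$f(ua^-A)\ \ge\ f\big(v(a^+)^\omega\big)\ >\ f(va^-B).$$
The first inequality holds because $\tilde c$ is dead, and the second by stationarity. So $co$ is won. ∎

### 5.2 Non-regularity yields timers

Let $\Delta=\Gamma^2$, and identify $\Delta^*$ with the words of even length over $\Gamma$. We use the following types, restricted to such words.

| Type | Language | Drop language | Channel |
|---|---|---|---|
| $C_1$ | $\mathsf{Won}$ | $\mathsf{Live}$ | plain |
| $G_1$ | $\widetilde{\mathsf{Live}}$ | $\widetilde{\mathsf{Live}}$ | mirrored |
| $C_2$ | $\widetilde{\mathsf{Won}}$ | $\widetilde{\mathsf{Live}}$ | mirrored |
| $G_2$ | $\mathsf{Live}$ | $\mathsf{Live}$ | plain |

Since the mirror of a won word is dead, $C_i\cap G_i=\emptyset$.

**Lemma 5.2.** *If $\mathsf{Live}$ is not regular, these types form a timer system.*

*Proof.* We first work with arbitrary words over $\Gamma$. A word $z$ exhausts $(x_1,x_2)$ when $\widetilde{x_1z}$ and $x_2z$ are both dead. It certifies the pair when $x_1z$ and $\widetilde{x_2z}$ are both won. By Lemma 5.1(2), if $z$ exhausts the pair, then $zo$ certifies it.

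Fix $n\ge1$ and put $k=2n-1$. The language $\mathsf{Live}$ has infinitely many Myhill–Nerode classes, and there are finitely many words of length at most $k$. Hence there are inequivalent words $x_1,x_2$ such that
$$x_1z\text{ is live}\iff x_2z\text{ is live}\qquad\text{whenever }|z|\le k. \tag{3}$$
Order them so that, for some $z$, the word $x_1z$ is live and $x_2z$ is dead. Extend $z$ until $x_1z$ is won. Then $z$ exhausts the pair.

No word $z'$ of length at most $k$ exhausts it. Otherwise (3) would make both $x_1z'$ and its mirror dead, contrary to Lemma 5.1(2).

Write a shortest exhausting word as $z_1z_2$ with $|z_2|=k$, and replace each $x_i$ by $x_iz_1$. Then $z_2$ is a shortest exhausting word for the new pair. By stationarity, we may pad both words on the left with $o$ to any sufficiently large common even length.

The result is a timer over $\Delta$. A word with fewer than $n$ letters of $\Delta$ is too short to exhaust it. The word $z_2o$ has $n$ letters of $\Delta$ and certifies it. So the timer is exact and has life $n$. ∎

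**Theorem 5.3.** *If $\mathsf{Live}$ is not regular, then $f$-games are undecidable.*

*Proof.* Apply Section 4 with $K=2$ and winning condition $W$. The check exit of a certificate channel is an absorbing state of weight $\bot$. Every other exit is an absorbing state of weight $\top$.

The sequence $o^\omega$ is a tie, while $o^n\top^\omega\in W$. This gives condition 1 of Lemma 4.1. Stationarity and Lemma 5.1(1) give condition 2. The result follows from Lemma 5.2 and Theorem 3.5. ∎

The game built from $M$ depends only on $\Sigma$, $a^+$ and $a^-$. No computability assumption on $f$ is needed.

### 5.3 Recovering the comparator

**Lemma 5.4.** *If $\mathsf{Live}$ is regular, there is an ω-regular language $W'\subseteq W$ containing every pair $(A,B)$ for which some $C$ satisfies $f(A)>f(C)>f(B)$.*

*Proof.* Define
$$W'=\{(A,B):\text{for some }C,\text{ both }(C,A)\text{ and }(B,C)\text{ have a dead prefix}\}.$$
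Having a dead prefix is an ω-regular property. By closure under intersection and projection, $W'$ is ω-regular.

If $f(A)>f(C)>f(B)$, then $(A,C)$ and $(C,B)$ have won prefixes. Their mirrors are dead, so $(A,B)\in W'$.

Conversely, let $C$ witness $(A,B)\in W'$. Let $u$ be a prefix of $C$ at least as long as both dead prefixes. Then $f(B)\le f(uY)\le f(A)$ for all $Y$. Hence
$$f(B)\le f\big(u(a^-)^\omega\big)<f\big(u(a^+)^\omega\big)\le f(A),$$
and $(A,B)\in W$. ∎

**Theorem 5.5 (Dichotomy).** *Let $f$ be a non-constant, gapless Koopmans function.*

1. *If the comparator of $f$ is ω-regular, then $f$-games are EXPTIME-complete.*
2. *Otherwise $f$-games are undecidable.*

*Proof.* The upper bound in item 1 is from [1, 2]. For hardness, take a reachability game with incomplete information. Make its target states absorbing with weight $\top$, and give all other states weight $o$. The weights of a play belong to $W$ exactly when the play reaches the target.

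For item 2, suppose $f$-games are decidable. By Theorem 5.3, $\mathsf{Live}$ is regular. Since the range of $f$ is an interval, the language $W'$ of Lemma 5.4 equals $W$. So the comparator is ω-regular. ∎

Without gaplessness, decidability still yields the ω-regular language $W'$. It agrees with $W$ except possibly on pairs whose values are the two ends of a gap in the range.

## 6 Games with temporal goals

Temporal goals allow a channel to be dropped at no cost, and they allow the comparison to be negated. This lets us weaken the hypotheses on $f$.

**Lemma 6.1.** *Let $W\subseteq\Gamma^\omega$ be any language with a letter $o$ such that $oX\in W$ iff $X\in W$. Let $\mathcal X$ be either $\Gamma^\omega$ or a set consisting of one ultimately periodic sequence. If*
$$T=\{c\in\Gamma^*: c\mathcal X\subseteq W\}$$
*is not regular, then games over $W$ with temporal goals are undecidable.*

*Proof.* Take $\Delta=\Gamma$, $C_1=G_2=T$ and $C_2=G_1=\Gamma^*\setminus T$. All drop languages are $\Gamma^*$, and all channels are plain. Exhausting and certifying now both mean that $x_1z\in T$ and $x_2z\notin T$.

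Given $n$, choose two words that are Myhill–Nerode inequivalent for $T$ but agree on all suffixes of length at most $n$. Order them so that an exhausting word exists. Append to both all but the last $n$ letters of a shortest exhausting word, and pad on the left with $o$. This gives exact timers of life $n$ of every sufficiently large length.

Apply Section 4 with $K=1$. Plays that enter $\mathsf{End}$ or a drop exit are won, and plays that enter no exit are lost. The check exits are as follows.

- For type $T$, player $P_1$ produces a sequence in $\mathcal X$. Player $P_0$ wins if the whole weight sequence is in $W$.
- For type $\Gamma^*\setminus T$, player $P_0$ produces a sequence in $\mathcal X$. She wins if the whole weight sequence is not in $W$.

These exits are finite, and the winning condition is a Boolean combination of $W$ and reachability goals. Both conditions of Lemma 4.1 hold, so Theorem 3.5 applies. ∎

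**Theorem 6.2.** *Let $f$ be delay-invariant, with a safety or co-safety comparison language. Then $f$-games with temporal goals are decidable iff the comparator of $f$ is ω-regular. In particular, this holds for every Koopmans function.*

*Proof.* If $W$ is ω-regular, so is every winning condition, and the games are decidable.

Suppose $W$ is not ω-regular. Winning conditions are closed under negation, so we may complement $W$ if necessary and assume it is co-safety. Take $\mathcal X=\Gamma^\omega$ in Lemma 6.1. Then $W=T\cdot\Gamma^\omega$, so $T$ is not regular, and the games are undecidable.

For the last assertion, the comparison language of a continuous function is open. ∎

Lemma 6.1 also applies to *prefix-average comparison* [1, §4.3]. This accepts $(A,B)$ when the prefix sums of $A$ eventually stay above those of $B$. Take weights $\{0,1\}$, $o=(0,0)$ and $\mathcal X=\{o^\omega\}$. Then $T$ consists of the pairs $(u,v)$ in which $u$ has the larger sum, and is not regular. Hence games with temporal goals are undecidable for this pushdown comparator.

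## 7 On concrete aggregate functions

### 7.1 A criterion for undecidability

Let $f$ be a non-constant, gapless Koopmans function with range $I$. By stationarity, each $u\in\Sigma^*$ induces a strictly increasing map $\varphi_u:I\to I$ with $f(uA)=\varphi_u(f(A))$. This map is continuous, because $f:\Sigma^\omega\to I$ is a quotient map. Thus $I_u=\varphi_u(I)$ is a nontrivial interval. By uniform continuity of $f$, its length tends to zero as $|u|$ grows.

The next proof counts overlaps, as is customary for self-similar sets [14].

**Theorem 7.1.** *Suppose that $I_a$ and $I_b$ have a common interior point for some weights $a\ne b$. Suppose also that $\varphi_u\ne\varphi_v$ for all distinct words $u,v$ of equal length. Then $f$-games are undecidable.*

*Proof.* We first show that, for every $k$, there are $k$ distinct words of equal length whose intervals have a common interior point. The case $k=1$ is trivial.

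Given such words $u_1,\dots,u_k$, choose $w$ so that $I_{u_1w}$ lies inside all their intervals. The intersection $I_{u_1wa}\cap I_{u_1wb}$ is a nontrivial interval. Pick a point in it that is not an endpoint of any $I_v$ with $|v|=|u_1wa|$. For each $i\ge2$, this point is interior to $I_v$ for some extension $v$ of $u_i$ of that length. This gives $k+1$ words.

Now suppose $W$ is ω-regular. Then it has finitely many residuals $\{X:cX\in W\}$. For large $k$, two of the pairs $(u_i,u_1)$ and $(u_j,u_1)$, with $i\ne j$, have the same residual. Choose $w$ with $I_{u_iw}$ inside the interior of $I_{u_1}$. For every $A$ and every $t\in I_{u_1}$,
$$f(u_iwA)>t\iff f(u_jwA)>t.$$
Since $f(u_iwA)$ is interior to $I_{u_1}$, the two values are equal. Thus $\varphi_{u_iw}=\varphi_{u_jw}$, a contradiction. Theorem 5.5 completes the proof. ∎

**Discounted-sum.** Let $d>1$ be a non-integer and $\Sigma=\{0,\dots,\lfloor d\rfloor\}$. The range is an interval, and consecutive sets $I_a$ overlap. An identity $\varphi_u=\varphi_v$ with $u\neq v$ and $|u|=|v|$ would give a relation $\sum_{i\le n}e_id^{-i}=0$, with integers $|e_i|\le\lfloor d\rfloor$ and $e_n\ne0$. This is impossible for transcendental $d$. For $d=p/q$ in lowest terms it would force $p\mid e_n$, although $|e_n|<p$. So Theorem 7.1 applies in both cases.

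**Nonlinear discounting.** Let $\Sigma=\{1,\dots,5\}$ and
$$f(A)=\sqrt{A[0]+\sqrt{A[1]+\cdots}}\ .$$
The interval $I=[(1+\sqrt5)/2,\,(1+\sqrt{21})/2]$ has length greater than 1. Its images under $x\mapsto\sqrt{a+x}$ therefore overlap and cover it.

The inverse of $\varphi_{au}$ is a polynomial $Q(x^2-a)$, where $Q$ is monic of degree $e=2^{|u|}$ and has no term of degree $e-1$. The coefficient of $x^{2e-2}$ in $Q(x^2-a)$ is $-ea$, which determines $a$. By induction, distinct words of equal length induce distinct maps. So these games are undecidable too.

### 7.2 The role of the hypotheses

Incomplete information is essential. With complete information, discounted-sum games are decidable for every rational discount factor [16].

Stationarity cannot be omitted either.

**Theorem 7.2.** *There is a continuous aggregate function whose range is an interval, whose comparator is not ω-regular, and whose games are decidable.*

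*Proof.* Let $d_i=3$ if $i$ is a square, and $d_i=2$ otherwise. Put $\eta_0=1$ and $\eta_{i+1}=\eta_i/d_i$. Over $\Sigma=\{0,1,2\}$, let $f(A)=\sum_iA[i]\eta_i$. This function is continuous, and its range is an interval because $\eta_i\le2\sum_{j>i}\eta_j$.

The pair $(0^i10^\omega,\,0^{i+1}20^\omega)$ belongs to $W$ exactly when $i$ is a square. So $W$ is not ω-regular.

The numbers $g_i=\sum_{j\le i}(A[j]-B[j])\eta_j/\eta_i$ are integers satisfying
$$g_{i+1}=d_ig_i+A[i+1]-B[i+1].$$
The remaining terms contribute at most $2\eta_i$ in absolute value to $f(A)-f(B)$. Hence $(A,B)\in W$ iff some $g_i\ge3$. Moreover, each of the conditions $g_i\ge3$ and $g_i\le-3$ persists once it holds.

An $f$-game is therefore a finite reachability game with incomplete information whose transitions at step $i$ depend on $d_i$. By König's lemma, $P_0$ wins iff she can win within $n$ steps for some $n$. For a given $n$, backward induction on knowledge sets decides this, and a finite automaton reading $d_{n-1},\dots,d_0$ can carry out the induction.

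It remains to decide whether some prefix of $(d_i)$ belongs to a given regular language. This is possible because the monadic second-order theory of $(\mathbb N,<)$ with a predicate for the squares is decidable [9]. ∎

## 8 Concluding remarks

For gapless Koopmans functions, the comparator algorithm of [1, 2] applies whenever any algorithm solves the games with incomplete information. With temporal goals, the same holds for all delay-invariant safety and co-safety comparisons. Within these classes, deciding whether a cost model supports exact synthesis is a question about the regularity of one language.

**Future work.** Our results concern games, and the reduction relies on $P_0$ responding to the moves of $P_1$. We make no claim about quantitative inclusion or the target discounted-sum problem; see [4] for the relations among the discounted-sum problems. We also leave two cases unclassified. The first is games without temporal goals for Koopmans functions whose comparison language is non-regular only at gaps of the range. The second is prefix-independent functions, for which finite words have a single residual and so supply no timers. Limit-average games are known to be undecidable [8], but a general theorem for that class would need a different source of counters.
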